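\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=2.4cm]{geometry}

\begin{document}

\begin{center}
\textbf{Commuting differential operators with one pole and large gaps:\\ the Etingof--Rains conjectures in prime order}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{1. Introduction}
\end{center}

Two commuting ordinary differential operators satisfy a polynomial equation \cite{BC}, and commutative rings of such operators are classified by algebraic curves with additional spectral data \cite{K1}, \cite{K2}. The classification does not say which operators of a prescribed explicit form have a commuting partner. The classical case of this question concerns operators
\begin{equation}\label{L}
L=\partial_x^n+u_2(x)\partial_x^{n-2}+\dots+u_n(x)
\end{equation}
whose coefficients are elliptic functions with a single pole, at $x=0$.

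Let $\wp$ be the Weierstrass function, $(\wp')^2=4\wp^3-g_2\wp-g_3$. The best known examples are the Lam\'e operator $\partial_x^2-k(k+1)\wp$ and Halphen's third order operators on the curve $g_2=0$ \cite{H}. In rank 2, Oganesyan \cite{O} showed that
\begin{equation*}
\partial_x^4+k(4k+1)(4k+3)(4k+4)\wp^2(x),\qquad k\in\mathbb N,
\end{equation*}
commutes with an operator of order $4k+2$ exactly when $g_3=0$. All these operators are \emph{cyclically symmetric}, that is, invariant under $x\mapsto e^{2\pi i/n}x$. An elliptic curve has such a symmetry only for $n=2,3,4,6$. There are also examples without symmetry \cite{U}, \cite{ER}, \cite{JR}, and Etingof and Rains proposed a precise sense in which they are exceptional.

An operator \eqref{L} is \emph{algebraically integrable} if it commutes with an operator of order prime to $n$. For prime $n$ this just means that it commutes with an operator which is not a polynomial in $L$. Suppose that the $u_i$ are elliptic with one pole, or belong to $\mathbb C[x^{-1}]$, and that $L$ is algebraically integrable. Then the following holds (see \cite[Sections 2.1--2.4]{ER}, and \cite{GW} for $n=2$).
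\begin{itemize}
\item[(M)] The pole of $u_i$ at $0$ has order at most $i$. The indices (local exponents) $m_0<\dots<m_{n-1}$ of $L$ at $0$ are integers, distinct modulo $n$. For every $\lambda\in\mathbb C$ all solutions of $L\psi=\lambda\psi$ are meromorphic at $0$.
\end{itemize}
The numbers $q_j=m_j-m_{j-1}$ are called the \emph{gaps}. The following conjectures are stated in \cite[Section 2.5.3]{ER}.

\medskip\noindent\textbf{Conjecture A}\\
\emph{For every $n$ there is $N$ such that an algebraically integrable operator of order $n$ with elliptic coefficients, one pole and all gaps at least $N$ is cyclically symmetric.}

\medskip\noindent\textbf{Conjecture B}\\
\emph{The same holds for operators with coefficients in $\mathbb C[x^{-1}]$.}

\medskip
Both are classical for $n=2$. Etingof and Rains point out that Conjecture A is open even for $n=3$. Up to an additive constant, the operator in that case is
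\begin{equation}\label{L3}
L=\partial_x^3+(a\wp(x)+c)\partial_x+b\wp'(x)+e\wp(x),
\end{equation}
where $a,b$ are determined by the indices. They treated by computer the cases where the smaller gap is at most $22$, finding several non-symmetric series when it is at most $13$. They also proved that $e=0$ when the gaps are congruent to $1$ modulo $3$. I know of no later progress on the conjectures.

We prove Conjecture A for $n=3$, Conjecture B for all prime $n$, and a part of Conjecture A for the remaining primes.

\medskip\noindent\textbf{Theorem 1.1}\\
\emph{There is $N$ with the following property. Let the indices of the operator \eqref{L3} be integers, distinct modulo $3$, with both gaps at least $N$. Then $L$ is algebraically integrable if and only if $c=e=g_2=0$.}

\medskip\noindent\textbf{Example 1.2}\\
\emph{Halphen's operator $\partial_x^3+(1-q^2)\wp\,\partial_x+\frac12(1-q^2)\wp'$ has indices $1-q,1,1+q$. If $q\geqslant N$ is prime to $3$ and $g_2\ne0$, then no choice of lower terms $c\partial_x+e\wp$ gives it a nontrivial commuting partner.}

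\medskip\noindent\textbf{Theorem 1.3}\\
\emph{For every prime $n$ there is $N$ such that every algebraically integrable operator \eqref{L} with $u_i\in\mathbb C[x^{-1}]$ and all gaps at least $N$ has the form}
\begin{equation*}
\partial_x^n+b_2x^{-2}\partial_x^{n-2}+\dots+b_nx^{-n}+\mathrm{const}.
\end{equation*}

\noindent\textbf{Theorem 1.4}\\
\emph{For every prime $n\geqslant5$ there is $N$ such that no algebraically integrable operator \eqref{L} with elliptic coefficients and one pole satisfies}
\begin{equation}\label{sep}
\prod_{l\ne j}|m_j-m_l|\geqslant N(m_{n-1}-m_0)^{n-2}\qquad\text{\emph{for all} } j .
\end{equation}

\noindent\textbf{Corollary 1.5}\\
\emph{Let $n\geqslant5$ be prime and $\alpha<\frac{n-2}{n-3}$. Only finitely many sets of indices with $\max q_j\leqslant(\min q_j)^\alpha$ occur for algebraically integrable operators of order $n$ with elliptic coefficients and one pole.}

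\medskip
The conjectures are not proved here in full. Composite orders remain open, and so does Conjecture A for prime $n\geqslant5$ when the gaps are large but \eqref{sep} fails. The constants $N$ come from a compactness argument and are not explicit.

As in \cite{O} and \cite{ER}, we start from the Frobenius recursion at the pole. The arguments there follow the first non-symmetric coefficient through the recursion and use signs. In general this is not enough, because some of these coefficients enter the conditions only nonlinearly. We instead pass to the limit of the whole system of conditions as a gap $q$ tends to infinity, by a discrete WKB argument. In the limit the system says that a power series $e^{f(t)}$ has no terms $t^j$ with $j\equiv q \pmod n$. Here $f$ is a polynomial or an Abelian integral, and in both cases this forces $f=0$.

\begin{center}
\textbf{2. Commuting differential operators with one pole}
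\end{center}

\noindent\textbf{2.1 The recursion}

\medskip
Let $u_i=\sum_{k\geqslant0}u_{i,k}x^{k-i}$, with $u_0=1$ and $u_1=0$. Then
\begin{equation*}
x^nL\,x^s=\sum_{k\geqslant0}p_k(s)x^{s+k},\qquad p_k(s)=\sum_i u_{i,k}\,s(s-1)\cdots(s-n+i+1).
\end{equation*}
Here $p_0=P=\prod_j(s-m_j)$, $\sum m_j=n(n-1)/2$, and $\deg p_k\leqslant n-2$ for $k\geqslant1$. Throughout, the $m_j$ are integers, distinct modulo $n$. For $k\geqslant1$ we have
\begin{equation}\label{res}
\frac{p_k(s)}{P(s)}=\sum_j\frac{\rho_{k,j}}{s-m_j},\qquad \rho_{k,j}=\frac{p_k(m_j)}{P'(m_j)},\qquad \sum_j\rho_{k,j}=0 .
\end{equation}
The rescaling $u_i(x)\mapsto h^iu_i(hx)$ preserves (M) and multiplies $p_k$ by $h^k$. We say that $p_k$ has weight $k$. A series $\sum\psi_sx^s$ solves $L\psi=\lambda\psi$ if and only if
\begin{equation}\label{frob}
P(s)\psi_s+\sum_{k\geqslant1}p_k(s-k)\psi_{s-k}=\lambda\psi_{s-n}.
\end{equation}

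Fix two consecutive indices $m<m'$ and put $q=m'-m$. Let $\varepsilon$ be the sign of $P$ on $(m,m')$, and let $\Lambda>0$ be defined by $\Lambda^n=|P(\frac{m+m'}2)|$. For $m-n<s<m'$ put
\begin{equation*}
\Omega(s)=n^{-s}\prod_{m_j\leqslant m}\Gamma\Big(1+\frac{s-m_j}n\Big)^{-1}\prod_{m_j\geqslant m'}\Gamma\Big(\frac{m_j-s}n\Big).
\end{equation*}
Then $|P(s)|\Omega(s)=\Omega(s-n)$ for $m<s<m'$. Define polynomials $X_s(t)$ by $X_s=0$ for $s<m$, $X_m=1$, and
\begin{equation}\label{rec}
X_s-X_{s-n}=\sum_{k\geqslant1}t^kv_k(s)X_{s-k}\quad(m<s\leqslant m'),\qquad
v_k(s)=-\varepsilon\,\frac{p_k(s-k)}{\Lambda^k}\,\frac{\Omega(s-k)}{\Omega(s-n)} .
\end{equation}
The value of $v_k(s)$ matters only for $s\geqslant m+k$. The polynomial $X_s$ contains only powers $t^j$ with $j\equiv s-m\pmod n$.

Under (M) there is a solution of the form $x^m+\dots$ for every $\lambda$. Put $\lambda=\varepsilon(\Lambda/t)^n$. Equation \eqref{frob} gives $\psi_s=(\Lambda/t)^{s-m}X_s\,\Omega(s)/\Omega(m)$ for $m\leqslant s<m'$. At $s=m'$ it says that the value of $X_{m'}$ defined by \eqref{rec} vanishes. Thus
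\begin{equation}\label{zero}
\text{(M) implies}\quad X_{m'}(t)\equiv0 .
\end{equation}

\noindent\textbf{2.2 The limit of a large gap}

\medskip
Consider a sequence of operators of order $n$, not necessarily satisfying (M), with a chosen pair $m<m'$ in each. Assume that $q\to\infty$ with a fixed residue modulo $n$. Limits of polynomials of bounded degree, and of power series in $t$, are taken coefficientwise. Constants in estimates may depend on $k$ and on the power of $t$. We make three assumptions:
\begin{itemize}
\item[(a)] $(m_j-m)/q\to\nu_j\in[-\infty,\infty]$ for all $j$;
\item[(b)] if $n\nmid k$, then $\rho_{k,j}\to\bar\rho_{k,j}\in\mathbb C$ for all $j$;
\item[(c)] if $n\mid k$ and $k>0$, then $\varepsilon p_k(m+q\xi)/\Lambda^n$ tends to a polynomial $G_k(\xi)$.
\end{itemize}
By (a), (b) and \eqref{res},
\begin{gather*}
\frac{\varepsilon P(m+q\xi)}{\Lambda^n}\to\Phi(\xi)=\prod_{|\nu_j|<\infty}\frac{\xi-\nu_j}{1/2-\nu_j},\\
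\frac{\varepsilon q\,p_k(m+q\xi)}{\Lambda^n}\to H_k(\xi)=\Phi(\xi)\sum_{|\nu_j|<\infty}\frac{\bar\rho_{k,j}}{\xi-\nu_j}\qquad(n\nmid k).
\end{gather*}
The polynomial $\Phi$ is positive on $(0,1)$. Put
\begin{equation*}
\xi_s=(s-m)/q,\qquad d_s=(1+\min(s-m,m'-s))/q .
\end{equation*}

\noindent\textbf{Lemma 2.1}\\
\emph{1) Let $n\nmid k$ and $V_k=-H_k\Phi^{k/n-1}$. Then $v_k(s)=O(q^{-1}d_s^{1/n-1})$ for $m+k\leqslant s\leqslant m'$. Moreover, $qv_k(s)-V_k(\xi_s)\to0$ uniformly while $\xi_s$ stays in a compact subset of $(0,1)$.\\
2) Let $n\mid k$. Then $v_k(s)=b_k(\xi_s)$, where the polynomials $b_k$ have bounded degree and tend to $B_k=-G_k\Phi^{k/n-1}$. If $k\geqslant2n$, then $b_k(\xi_s)=O(d_s)$ for $m\leqslant s\leqslant m'$.}

\begin{proof}
Put $\Theta(s)=\prod_j(1+|s-m_j|)$. Comparing each factor with its value at the midpoint, we get $\Theta(s)=O(\Lambda^nd_s)$ on $[m,m']$.

1) For $m+k\leqslant s\leqslant m'$ all arguments of the gamma functions in $\Omega(s-k)/\Omega(s-n)$ are at least $1/n$. Since $\Gamma(y+\alpha)/\Gamma(y)\sim y^\alpha$ as $y\to+\infty$, this ratio is $O(\Theta(s)^{k/n-1})$. It equals $(1+o(1))|P(s)|^{k/n-1}$ when $\xi_s$ stays in a compact subset of $(0,1)$, which gives the stated limit. By (b) and \eqref{res}, $p_k(s-k)=O(\Theta(s)/(qd_s))$. Hence
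\begin{equation*}
v_k(s)=O\big((qd_s)^{-1}(\Theta(s)/\Lambda^n)^{k/n}\big)=O(q^{-1}d_s^{1/n-1}).
\end{equation*}

2) The functional equation for $\Omega$ gives
\begin{equation*}
v_k(s)=-\frac{\varepsilon p_k(s-k)}{\Lambda^n}\prod_{l=1}^{k/n-1}\frac{\varepsilon P(s-nl)}{\Lambda^n}.
\end{equation*}
For $k\geqslant2n$ the product contains the factor $P(s-n)/\Lambda^n=O(d_s)$.
\end{proof}

Define
\begin{equation*}
G(\xi,x)=\Phi(\xi)+\sum_{n\mid k}G_k(\xi)x^k,\qquad H(\xi,x)=\sum_{n\nmid k}H_k(\xi)x^k .
\end{equation*}
Let $x(\xi,t)=t\,\Phi(\xi)^{1/n}+\dots$ be the formal solution of $G(\xi,x)=t^{-n}x^n$, and put
\begin{equation}\label{f}
f(t)=\int_0^1\frac{H(\xi,x)}{x\,\partial_x(G-t^{-n}x^n)}\bigg|_{x=x(\xi,t)}d\xi .
\end{equation}
The contribution of $H_k$ to $f$ has the form
\begin{equation}\label{lead}
-\frac{t^k}n\int_0^1H_k\Phi^{k/n-1}d\xi+(\text{terms in }t^{k+n},t^{k+2n},\dots),
\end{equation}
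and the terms in parentheses are absent when $G=\Phi$. Let $\eta=e^{2\pi i/n}$. For a power series $F$ we write
\begin{equation*}
[F]_q=\frac1n\sum_{l=0}^{n-1}\eta^{-lq}F(\eta^lt)
\end{equation*}
for the sum of its terms with exponent congruent to $q$ modulo $n$.

\medskip\noindent\textbf{Lemma 2.2}\\
\emph{Assume (a)--(c). For each operator of the sequence there is a series $E\in1+t^n\mathbb C[[t^n]]$ such that
\begin{equation*}
X_{m'}/E\to C\,[e^f]_q ,
\end{equation*}
where $C\in1+t^n\mathbb C[[t^n]]$ depends only on $G$. For fixed indices, the coefficient of $t^j$ in $X_{m'}/E$ is a polynomial of weight $j$ in the coefficients of the $p_k$.}

\begin{proof}
We first divide out the effect of the terms with $n\mid k$, which need not be small. Let $\omega(\xi)\in1+t^n\mathbb C[\xi][[t^n]]$ be the solution of
\begin{equation*}
\omega^n+\sum_{n\mid k}t^kb_k(\xi)\omega^k=1 .
\end{equation*}
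Its coefficients are polynomials in $\xi$ of bounded degree which converge along the sequence. Denote the limit by $\bar\omega$. Define $E_s$ by $E_m=1$ and $E_{s-1}=\omega(\xi_s)E_s$. Put $E=E_{m'}$, $Z_s=X_s/E_s$ and $\Delta_s=Z_s-Z_{s-n}$. The last assertion of the lemma is clear from this construction.

For $n\mid k$ put
\begin{equation*}
\pi_k(s)=(\delta_{k,n}+t^kb_k(\xi_s))E_{s-k}/E_s,\qquad \Pi_l(s)=\sum_{k>nl}\pi_k(s).
\end{equation*}
Since $E_{s-k}/E_s=\prod_{l=0}^{k-1}\omega(\xi_s-l/q)$, the equation for $\omega$ gives
\begin{equation*}
\Pi_0(s)=1-r(\xi_s)/q,\qquad r\to\bar r=\sum_{n\mid k}(\delta_{k,n}+t^kB_k)\binom k2\bar\omega^{k-1}\partial_\xi\bar\omega .
\end{equation*}
The series $r$ is divisible by $t^n$. For $l\geqslant1$ the series $\Pi_l(s)$ is divisible by $t^{n(l+1)}$, and it is $O(d_s)$ by Lemma 2.1. Dividing \eqref{rec} by $E_s$, we get for $m<s\leqslant m'$
\begin{equation}\label{delta}
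\sum_{l\geqslant0}\Pi_l(s)\Delta_{s-nl}=-\frac{r(\xi_s)}qZ_s+\sum_{n\nmid k}t^kv_k(s)\frac{E_{s-k}}{E_s}Z_{s-k}.
\end{equation}
Also $\Delta_m=1$, and $\Delta_s=0$ for $s<m$.

Let $\Delta_s^{(j)}$ and $Z_s^{(j)}$ be the coefficients of $t^j$. They vanish unless $s\equiv m+j\pmod n$. For such $s$ we prove the following by induction on $j$.
\begin{itemize}
\item[(i)] $\Delta^{(j)}_s=O(q^{-1}d_s^{1/n-1})$ for $m<s\leqslant m'$.
\item[(ii)] There is a continuous function $\phi_j$ on $(0,1)$ such that $q\Delta_s^{(j)}-\phi_j(\xi_s)\to0$ locally uniformly.
\item[(iii)] $Z_s^{(j)}-z_j(\xi_s)\to0$ uniformly for $m\leqslant s\leqslant m'$, where $z_j(\xi)=\delta_{j,0}+\frac1n\int_0^\xi\phi_j$.
\end{itemize}
Equation \eqref{delta} expresses $\Delta^{(j)}_s$ through coefficients of lower powers of $t$. The initial value $\Delta_m=1$ enters its left side only for $s=m+nl$, and then with the factor $\Pi_l(m+nl)=O(1/q)$. So (i) and (ii) follow from Lemma 2.1 and the induction hypothesis.

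Next, $Z_s=\sum_{l\geqslant0}\Delta_{s-nl}$ is a Riemann sum with step $n/q$. By (i), the terms with $d_s<\beta$ other than $\Delta_m$ contribute $O(\beta^{1/n})$ to it. Together with (ii) this gives (iii).

Put $z=\sum z_jt^j$. We have
\begin{equation*}
n\sum_l\Pi_l=\sum_{n\mid k}k\pi_k\to D=n\bar\omega^n+\sum_{n\mid k}kt^kB_k\bar\omega^k .
\end{equation*}
Multiplying \eqref{delta} by $q$ and passing to the limit, we obtain
\begin{equation*}
D\,\partial_\xi z=\Big(-\bar r+\sum_{n\nmid k}t^kV_k\bar\omega^k\Big)z,\qquad z(0)=1 .
\end{equation*}
The series $x=t\,\bar\omega\,\Phi^{1/n}$ solves $G=t^{-n}x^n$, and
\begin{equation*}
\Phi D=-x\,\partial_x(G-t^{-n}x^n),\qquad \Phi\sum_{n\nmid k}t^kV_k\bar\omega^k=-H .
\end{equation*}
Hence $z(1)=Ce^f$ with $C=\exp(-\int_0^1\bar r/D\,d\xi)$. By (iii), $Z_{m'}\to[z(1)]_q=C[e^f]_q$.
\end{proof}

\noindent\textbf{Lemma 2.3}\\
\emph{Let $n$ be prime and let $f$ be a polynomial with $[e^f]_q=0$. Then $f\in\mathbb C[t^n]$.}

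\begin{proof}
Otherwise the polynomials $f(\eta^lt)$, $0\leqslant l<n$, have pairwise nonconstant differences. Their exponentials are then linearly independent, by a classical lemma of Borel.
\end{proof}

\begin{center}
\textbf{3. Proof of Theorem 1.1}
\end{center}

The operator \eqref{L3} with $c=e=g_2=0$ is algebraically integrable \cite[Section 2.5.3]{ER}. Suppose that the converse fails. Then there is a sequence of algebraically integrable operators \eqref{L3} with $(e,c,g_2)\neq0$ whose smaller gap tends to infinity. We pass to subsequences without further mention.

\medskip\noindent\textbf{3.1 The limiting equation}

\medskip
The operator $-L^*$ has the same form and is algebraically integrable, and its gaps are interchanged. So we may assume that the smaller gap is $q=m_2-m_1$. We apply Section 2 with $m=m_1$ and $m'=m_2$. Put $M=m_2-m_0$. Then $\varepsilon=-1$ and $\Lambda^3=q^2(M-q/2)/4$.

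Let $q/M\to\tau\in[0,1/2]$ and $m_j/M\to\theta_j$. Then $\sum\theta_j=0$ and $\theta_1=(1-2\tau)/3\geqslant0$. Since $P(s)=s(s-1)(s-2)+as-2b$, we have
\begin{equation*}
a/M^2\to\bar a=-\tfrac12\sum\theta_j^2<0,\qquad b/M^3\to\bar b=\tfrac12\theta_0\theta_1\theta_2\leqslant0 .
\end{equation*}
Write $\wp=\sum_kw_kx^{k-2}$. The coefficient $w_k$ is a polynomial of weight $k$ in $g_2,g_3$, which have weights $4$ and $6$. In particular $w_0=1$, $w_4=g_2/20$ and $w_6=g_3/28$. For $k\geqslant1$,
\begin{equation}\label{pk}
p_k(s)=w_k\,(as+(k-2)b)+e\,w_{k-1}+\delta_{k,2}\,cs .
\end{equation}
Introduce new parameters by
\begin{equation*}
e=qM\,y_1,\qquad c=q\,y_2,\qquad g_2=qM^{-2}y_4,\qquad g_3=q^2M^{-2}y_6 .
\end{equation*}
Rescale $x$ so that $\max(|y_1|,|y_2|,|y_4|,|y_6|)=1$, and let $y_6\to\gamma$.

For the moment keep only the sequences of the indices and of $y_6$, and regard $\mathbf y=(y_1,y_2,y_4)$ as an arbitrary fixed vector. Then $g_2=O(q/M^2)$ tends to $0$, and $g_3\to\tau^2\gamma$. If $3\nmid k$, then $w_k$ is divisible by $g_2$. It follows from \eqref{pk} that $p_k(Ms)/(qM)$ converges for $3\nmid k$, and that $p_k(Ms)/(q^2M)$ converges for $3\mid k$. The numbers $qM/P'(m_j)$ converge as well. So (a)--(c) hold.

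Put $\theta=\theta_1+\tau\xi$. The limits are as follows.

\medskip\noindent
\emph{Case $\tau>0$.} From now on $\wp$ has invariants $g_2=0$, $g_3=\tau^2\gamma$. Put
\begin{equation*}
\sigma(x,y)=y^3+\bar a\wp(x)y+\bar b\wp'(x),
\end{equation*}
and let $\dot\sigma$ be the derivative of $\sigma$ with respect to $g_2$ at $g_2=0$. With $y=\theta/x$ and $\chi=8/(2-\tau)$,
\begin{equation*}
G=-\chi\tau^{-2}x^3\sigma,\qquad H=-\chi x^3(y_1\wp+y_2\,y+y_4\dot\sigma).
\end{equation*}
\emph{Case $\tau=0$.} Now $\theta=1/3$, $\bar a=-1/3$ and $\bar b=-1/27$, so that
\begin{equation*}
G=4\xi(1-\xi)+\frac\gamma{27}x^6,\qquad H=-4\Big(y_1x+\frac{y_2}3x^2-\frac{y_4}{108}x^4\Big).
\end{equation*}

In both cases $G$ does not depend on $\mathbf y$, and $H$ is linear in $\mathbf y$. Hence
\begin{equation*}
f=A+B,\qquad A=y_1f_1+y_4f_4,\qquad B=y_2f_2,\qquad f_k\in t^k\mathbb C[[t^3]] .
\end{equation*}
The lowest terms of $H$ containing $y_1$, $y_2$ and $y_4$ are nonzero multiples of $x$, $\theta x^2$ and $(\bar a\theta+2\bar b)x^4$. On $0<\xi<1$ we have $\theta>0$ and $\bar a\theta+2\bar b<0$. So by \eqref{lead} the coefficient of $t^k$ in $f_k$ is nonzero. Therefore
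\begin{equation}\label{inj}
A=B=0\quad\text{only if}\quad \mathbf y=0 .
\end{equation}
If $\gamma=0$, then $G=\Phi$ and $\deg_xH\leqslant4$, so $f$ is a polynomial.

\medskip\noindent\textbf{Lemma 3.1}\\
\emph{There is $\mathbf y\ne0$ for which one of the following holds:\\
1) $\sum_{l=0}^2\eta^{-lq}\exp(\eta^lA+\eta^{2l}B)=0$;\\
2) $\gamma\ne0$, and $B=-A^2/2$ or $A=-B^2/2$.}

\begin{proof}
Let $R(\mathbf y)=X_{m'}/E$. Each coefficient of this series is a polynomial in $\mathbf y$ of bounded degree. By Lemma 2.2 these polynomials converge pointwise, hence coefficientwise, to the coefficients of $C[e^{A+B}]_q$. Here $C$ does not depend on $\mathbf y$. By \eqref{zero}, $R$ vanishes at the actual parameters of our operators.

Give $y_k$ the degree $\alpha_k=2$ if $k\equiv q\pmod 3$, and the degree $\alpha_k=1$ if $k\equiv-q\pmod 3$. Every monomial in $R$ has weight congruent to $q$ modulo $3$, and $y_6$ has weight $6$. So its degree is congruent to $2$ modulo $3$. In particular this degree is at least $2$.

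Write the actual parameters as $y_k=h^{\alpha_k}y_k'$, where $\max|y'_k|=1$ and $0<h\leqslant1$. Let $h$ and $\mathbf y'$ converge. If the limit of $h$ is positive, we obtain 1). If $h\to0$, then $|\gamma|=1$ by our normalization. The equation $h^{-2}R=0$ then shows that the part of degree $2$ of $[e^{A+B}]_q$ vanishes at the limit of $\mathbf y'$. This part is $B+A^2/2$ for $q\equiv2$, and $A+B^2/2$ for $q\equiv1$.
\end{proof}

If $\gamma=0$, then 1) holds and $f$ is a polynomial. Lemma 2.3 gives $A=B=0$, which contradicts \eqref{inj}. It remains to treat the case $\gamma\ne0$.

\medskip\noindent\textbf{3.2 Monodromy in the spectral parameter}

\medskip\noindent\textbf{Lemma 3.2}\\
\emph{Let $\gamma\ne0$. The series $f_1,f_2,f_4$ converge for small $t$. As functions of $\mu=t^{-3}$ they continue analytically along every path avoiding a finite set $\Sigma\subset\mathbb C$. Let $T$ be the continuation along a loop which goes from the base point to a point of $\Sigma$, encircles it once and returns the same way. Then $(T-1)^2f_k=0$.}

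\begin{proof}
The functions $G$ and $H$ are holomorphic for small $x$, so $x(\xi,t)$ and the integral \eqref{f} converge for small $t$. Thus $f$ is the integral of the form $-H\,dx/(x\,\partial_\xi G)$ along an arc of the curve $G=\mu x^3$. The arc joins the smooth points $(\xi,x)=(0,0)$ and $(1,0)$, and the form is holomorphic along it.

Replacing $t$ by $\eta t$ gives another arc on the same curve with the same ends, and it multiplies $f_k$ by $\eta^k\neq1$. So $(\eta^k-1)f_k$ is an integral over a closed loop.

We shall show that these integrals are periods of algebraic forms on a family of affine curves whose singular fibres have only nodes, and which does not degenerate at infinity. The lemma then follows from the Picard--Lefschetz formula \cite{AGV}. Indeed, the vanishing cycles of one fibre are disjoint, so $(T-1)^2=0$ on homology.

\emph{Case $\tau=0$.} With $Y=2\xi-1$ the curve is
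\begin{equation*}
Y^2=1-\mu x^3+\gamma x^6/27 ,
\end{equation*}
and the forms are multiples of $x^{k-1}dx/Y$. The curve has two smooth points at infinity for all $\mu$. It is singular only for $\mu^2=4\gamma/27$, and then it has three nodes.

\emph{Case $\tau>0$.} The curve is a level set of $\sigma$ on $(\mathcal E\setminus\{0\})\times\mathbb C$, where $\mathcal E$ is the elliptic curve with $g_2=0$ and $g_3=\tau^2\gamma\ne0$. The numbers $\theta_j$ are distinct. So every level set is completed by three smooth points $x=0$, $xy=\theta_j$. The forms are multiples of
\begin{equation*}
\wp\,dx/\sigma_y,\qquad y\,dx/\sigma_y,\qquad \dot\sigma\,dx/\sigma_y ,
\end{equation*}
and we move the loop slightly off the added points. The first two forms are algebraic and regular on the smooth affine curves.

For the third form we use the classical identity $6g_3\,\partial\wp/\partial g_2=\zeta\wp'+2\wp^2$, valid at $g_2=0$, where $\zeta$ is the Weierstrass zeta function. Since $\sigma_xdx=-\sigma_ydy$ on the curve, it gives
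\begin{equation*}
6g_3\,\frac{\dot\sigma\,dx}{\sigma_y}=-d(\zeta y)-\wp y\,dx+(2\bar a\wp^2y+3\bar b\wp\wp')\frac{dx}{\sigma_y}.
\end{equation*}
The loop lies in the region of small $x$, where $\zeta y$ is single-valued. So $f_4$ is also a period of a regular algebraic form.

Finally, the critical points of $\sigma$ are nondegenerate. They satisfy
\begin{equation*}
3y^2+\bar a\wp=0,\qquad \bar a\wp'y+6\bar b\wp^2=0 .
\end{equation*}
If $y=0$, then $\wp=0$, and the Hessian $\sigma_{xx}\sigma_{yy}-\sigma_{xy}^2$ equals $\bar a^2g_3\neq0$. If $y\ne0$, then $\wp\ne0$. Substituting $y^2=-\bar a\wp/3$ and $y\wp'=-6\bar b\wp^2/\bar a$, we find that the Hessian equals
\begin{equation*}
-3\wp^3(4\bar a^3+108\bar b^2)/\bar a .
\end{equation*}
This is nonzero, because $-(4\bar a^3+108\bar b^2)$ is the discriminant of $\prod(\theta-\theta_j)=\theta^3+\bar a\theta-2\bar b$.
\end{proof}

Take $\mathbf y$ from Lemma 3.1 and a loop $T$ as in Lemma 3.2. Put $A_1=(T-1)A$ and $B_1=(T-1)B$. Then
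\begin{equation*}
T^jA=A+jA_1,\qquad T^jB=B+jB_1 ,
\end{equation*}
and these functions satisfy the identity of Lemma 3.1 for every integer $j$.

In case 2) both sides of the identity are polynomials in $j$. Comparing the coefficients of $j^2$, and then of $j$, gives $A_1=B_1=0$.

In case 1) we get, at each point $\mu$,
\begin{equation*}
\sum_{l=0}^2c_l\beta_l^{\,j}=0\quad\text{for all } j,\qquad c_l\ne0,\qquad \beta_l=\exp(\eta^lA_1+\eta^{2l}B_1).
\end{equation*}
If the three numbers $\beta_l$ were not all equal, one of them would differ from both others. Its coefficient $c_l$ would then vanish, by the Vandermonde determinant. So $\beta_0=\beta_1=\beta_2$, which means that
\begin{equation*}
(\eta^l-1)A_1+(\eta^{2l}-1)B_1\in2\pi i\mathbb Z,\qquad l=1,2 .
\end{equation*}
Hence $A_1$ and $B_1$ are constants.

In both cases $dA/d\mu$ and $dB/d\mu$ are invariant under all the loops $T$. These loops generate the fundamental group of $\mathbb C\setminus\Sigma$. On the other hand, continuation along a large circle replaces $t$ by $\eta^{-1}t$, and so multiplies $A$ by $\eta^{-1}$ and $B$ by $\eta^{-2}$. Hence $dA/d\mu=dB/d\mu=0$. Since $A$ and $B$ vanish at $t=0$, we get $A=B=0$, contrary to \eqref{inj}.

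\medskip\noindent\textbf{Theorem 1.1 is proved.}

\begin{center}
\textbf{4. Proof of Theorems 1.3 and 1.4}
\end{center}

\noindent\textbf{4.1 The residues}

\medskip
The next lemma uses all the gaps at once. Their ratios may be arbitrary.

\medskip\noindent\textbf{Lemma 4.1}\\
\emph{Let $n$ be prime. Consider a sequence of operators satisfying (M) in which all gaps tend to infinity. Suppose that $\rho_{k,j}\to\bar\rho_{k,j}$ for all $k,j$. Suppose also that $\bar\rho_{k,j}=0$ when $n\mid k$ and when $k$ is large. Then all $\bar\rho_{k,j}$ vanish.}

\begin{proof}
Pass to a subsequence in which the residues of the gaps modulo $n$ are constant and all ratios of gaps converge in $[0,\infty]$. Assumptions (a)--(c) then hold for each gap, with $G=\Phi$, and $f$ is a polynomial. By \eqref{zero} and Lemma 2.2, $[e^f]_q=0$. By Lemma 2.3 and \eqref{lead}, for each gap and each $k$ not divisible by $n$,
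\begin{equation}\label{int}
\int_0^1\sum_{|\nu_j|<\infty}\frac{\bar\rho_{k,j}}{\xi-\nu_j}\,\Phi(\xi)^{k/n}d\xi=0 .
\end{equation}

Fix $k$. Since $\sum_j\bar\rho_{k,j}=0$, it suffices to show that the $\bar\rho_{k,j}$ are all equal. Suppose they are not. Among the gaps $q_i$ with $\bar\rho_{k,i-1}\ne\bar\rho_{k,i}$, choose one of the smallest order of magnitude.

Let $\xi_0<\dots<\xi_d$ be the distinct finite values of the corresponding numbers $\nu_j$, and let $e_0,\dots,e_d$ be their multiplicities. Indices with the same value $\nu_j=\xi_l$ are separated by gaps of smaller order. So they have a common value $\bar\rho_{k,j}=r_l$. By our choice, the $r_l$ are not all equal.

Each interval $(\xi_{l-1},\xi_l)$ corresponds to a gap of the same order as the chosen one. After an affine change of variable, \eqref{int} for this gap becomes
\begin{equation*}
\int_{\xi_{l-1}}^{\xi_l}S(\xi)\,W(\xi)\,d\xi=0,\qquad S=\sum_{i=0}^d\frac{e_ir_i}{\xi-\xi_i},\qquad W=\prod_{i=0}^d|\xi-\xi_i|^{e_ik/n}.
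\end{equation*}
Adding a constant to all $r_i$ adds a multiple of $W'$ to the integrand, and $W$ vanishes at the ends of the interval. So we may assume that $\sum e_ir_i=0$.

Then $S\prod(\xi-\xi_i)$ is a polynomial of degree at most $d-1$. Since $W>0$, its real part has a zero in each of the $d$ intervals, and so does its imaginary part. Hence $S=0$. The original $r_l$ are therefore all equal, a contradiction.
\end{proof}

\noindent\textbf{4.2 Proof of Theorem 1.3}

\medskip
If $u_i\in\mathbb C[x^{-1}]$, then $p_k=0$ for $k>n$, and $p_n$ is the constant term of $u_n$. We subtract this constant from $L$.

If the theorem fails, there is a sequence of operators satisfying (M), with gaps tending to infinity, in which $p_1,\dots,p_{n-1}$ are not all zero. Rescale $x$ so that $\max_{k,j}|\rho_{k,j}|=1$. A subsequence in which all $\rho_{k,j}$ converge contradicts Lemma 4.1. \qed

\medskip\noindent\textbf{4.3 Proof of Theorem 1.4 and Corollary 1.5}

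\medskip
Put $M=m_{n-1}-m_0$. If the theorem fails, there is a sequence of operators satisfying (M) with
\begin{equation}\label{big}
|P'(m_j)|/M^{n-2}\to\infty\qquad\text{for all } j .
\end{equation}
All gaps then tend to infinity. Add a constant to $L$ so that $u_{n,n}=0$.

We have $u_{i,0}=O(M^i)$. The coefficient of $s^{n-2}$ in $P$ is $\frac12((\sum m_j)^2-\sum m_j^2)$, so $|u_{2,0}|$ is bounded below by a positive multiple of $M^2$. Since $u_2=u_{2,0}\wp+\mathrm{const}$,
\begin{equation}\label{g}
u_{2,4}=u_{2,0}\,g_2/20,\qquad u_{2,6}=u_{2,0}\,g_3/28 .
\end{equation}
In particular $p_4$ or $p_6$ is nonzero.

Let $I=\{1,\dots,n-1\}\cup\{6\}$. This set contains $4$ and $6$, and it contains no multiple of $n$. Rescale $x$ so that
\begin{equation*}
\max_{k\in I,\,j}|\rho_{k,j}|=1 .
\end{equation*}
From $p_k=\sum_j\rho_{k,j}\prod_{l\ne j}(s-m_l)$ we get $u_{i,k}=O(M^{i-1})$ for $k\in I$. By \eqref{g}, $g_2$ and $g_3$ are $O(1/M)$.

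Put $\wp_l=(-1)^l\wp^{(l-2)}/(l-1)!$. Then $\wp_l=x^{-l}(1+\sum_{j\geqslant4}w_{l,j}x^j)$, where $w_{l,j}$ is a polynomial of weight $j$ in $g_2,g_3$. So $w_{l,j}=O(1/M)$, and $w_{l,j}=O(1/M^2)$ for $j\neq4,6$. Since $u_i$ has only one pole,
\begin{equation*}
u_i=\beta_{i,i}+\sum_{k=0}^{i-2}\beta_{i,k}\,\wp_{i-k},\qquad \beta_{i,0}=u_{i,0}.
\end{equation*}
Induction on $k$ gives $\beta_{i,k}=O(M^{i-1})$ for $1\leqslant k\leqslant n-1$.

Now let $k\geqslant1$ and $k\notin I$, so that $k\geqslant n$ and $k\neq4,6$. Then $u_{i,k}$ is either $u_{n,n}=0$ or the sum $\sum_{l\leqslant i-2}\beta_{i,l}w_{i-l,k-l}$. In both cases $u_{i,k}=O(M^{i-2})$. Hence $p_k(m_j)=O(M^{n-2})$, and $\rho_{k,j}\to0$ by \eqref{big}. A subsequence in which the $\rho_{k,j}$ with $k\in I$ also converge contradicts Lemma 4.1. This proves Theorem 1.4.

For Corollary 1.5, let $q$ be the smallest gap. Each product in \eqref{sep} is at least $Mq^{n-2}/2$, while $M\leqslant(n-1)q^\alpha$. So \eqref{sep} holds as soon as $q$ is large. Hence $q$ is bounded for algebraically integrable operators with $\max q_j\leqslant q^\alpha$, and then all their gaps are bounded. \qed

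\end{document}
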